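\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bc{\mathbb C}
\def\bq{\mathbb Q}
\def\bP{\mathbb P}
\def\mcm{\mathcal M}
\def\mca{\mathcal A}
\def\mcb{\mathcal B}
\def\mcf{\mathcal F}
\def\mch{\mathcal H}
\def\mcl{\mathcal L}
\def\mco{\mathcal O}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fz{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Multiple flag varieties of Platonic and Euclidean type]{Orbits, duality and intersection cohomology for multiple flag varieties of Platonic and Euclidean type}
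\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a multiple flag variety of a complex semisimple group a type $(m_1,\ldots,m_k)$, given by the heights of the parabolic subgroups. Symmetric pairs belong to the dihedral types $(2,2,m)$. For all Platonic types we determine the orbits and their closure relations, and we extend the Matsuki duality and the purity theorem of Kazhdan--Lusztig and Lusztig--Vogan. Purity is also proved for Euclidean types with finitely many orbits. For classical groups and Platonic types, the local intersection cohomology of every orbit closure vanishes in odd degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple algebraic group over $\bc$ and $\theta$ an automorphism of $G$ with $\theta^d=1$. Let $H$ be the identity component of $G^\theta$. Put $G_1=G_2=H$ and $G_3=\cdots=G_k=G$. For parabolic subgroups $P_i$ of $G_i$, the group $H$ acts diagonally on
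$$\mcm=G_1/P_1\times\cdots\times G_k/P_k.$$
When $d=1$, this is a multiple flag variety of $G$. When $d=2$, $k=3$ and $P_1=H$, it is a double flag variety of the symmetric pair $(G,H)$. We say that $\mcm$ is of finite type if $|H\backslash\mcm|<\infty$.

\bigskip
\noindent{\bf Problem.} Suppose that $\mcm$ is of finite type. What are the orbits and their closure relations? Is there a dual decomposition of $\mcm$? Is the local intersection cohomology of the orbit closures pure, as it is for Schubert varieties?

\begin{remark}
(i) The multiple flag varieties of finite type were classified by Magyar, Weyman and Zelevinsky \cite{MWZ1,MWZ2} for ${\rm GL}_n$ and ${\rm Sp}_{2n}$, and by Matsuki \cite{M3,M4} for the orthogonal groups. The group $F_4$ is treated in \cite{BDEK}. For double flag varieties see \cite{NO,FN}.

(ii) For a symmetric subgroup acting on $G/P$, the orbits and the duality are due to Matsuki \cite{M1}. Mirkovi\'c, Uzawa and Vilonen \cite{MUV} derived the duality from a gradient flow.

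(iii) Purity was proved for Schubert varieties in \cite{KL}, for symmetric subgroups in \cite{LV} and for Dynkin quivers in \cite{L}. Related results on spherical varieties are in \cite{MS,BJ}.
\end{remark}

Take $\lambda_i\in{\rm Lie}\,G_i$ such that $\ad\lambda_i$ is diagonalizable on $\fg$ with integral eigenvalues and such that ${\rm Lie}\,P_i$ is the sum of the nonnegative eigenspaces in ${\rm Lie}\,G_i$. Take an integer $e_i$ greater than all the eigenvalues of $\ad\lambda_i$ on $\fg$, and put
$$m_1=de_1,\qquad m_2=de_2,\qquad m_i=e_i\quad(i\ge3).$$

\begin{definition}
We call $\mcm$ {\it Platonic} if these choices can be made so that the $m_i>1$ form, up to order, one of the sequences
$$(m,m),\quad(2,2,m),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).$$
We call it {\it Euclidean} if they can be made to form one of
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
\end{definition}

If $d=1$ and $G$ is simple, then $m_i$ may be any integer greater than the {\it height} of $P_i$. The height is the sum of the coefficients in the highest root of the simple roots outside the Levi subgroup. A symmetric subgroup acting on $G/P$ is the Platonic case $(2,2,m)$ with $d=2$ and $P_1=P_2=H$.

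Suppose that $\mcm$ is Platonic. Let $\Gamma\subset{\rm PGL}_2(\bc)$ be the polyhedral group of the given type and $\widetilde\Gamma$ its inverse image in ${\rm SL}_2(\bc)$. Write $S^s=S^s(\bc^2)$. Let $(\ ,\ )$ be the Killing form of $\fg$ and $p:\fg\to\fh$ the orthogonal projection. Fix a $\theta$-stable maximal compact subgroup $U$ of $G$ and put $K=U\cap H$. After conjugation we have $\lambda_i\in\sqrt{-1}\,\mathfrak u$. For $x=(g_1P_1,\ldots,g_kP_k)$ with $g_i\in U\cap G_i$, define
$$\mu(x)=\sum_{i=1}^k\frac{|\Gamma|}{m_i}\,p(\Ad(g_i)\lambda_i)\in\sqrt{-1}\,\fk.$$

Let $T\subset H$ be the complexification of a maximal torus of $K$ and $W$ the Weyl group of $H$. For $\nu\in\mathfrak t$ and a connected component $Y$ of the fixed point set $\mcm^\nu$, we call the pair $(\nu,Y)$ {\it admissible} if $\nu\in\mu(Y)$. For such a pair put
$$Y^+=\{x\in\mcm\mid\lim_{t\to+0}t^\nu x\in Y\}.$$
Its closure $\overline{Y^+}$ is a product of Schubert varieties. For $y\in\mcm^T$, let $[Z]_y\in\bc[\mathfrak t]$ denote the restriction to $y$ of the equivariant class of a $T$-stable subvariety $Z$. Define
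$$\Phi_{\nu,Y,y}=\sum_{w\in W/W_\nu}\frac{[w\overline{Y^+}]_y}{\prod_{\alpha(\nu)<0}w\alpha},$$
where $\alpha$ runs over roots of $H$. The numerators are given in terms of roots by Billey's formula \cite{Bi}. Write $N_x=T_x\mcm/\fh x$ for the normal space to the orbit at $x$.

\begin{theorem}\label{th1}
Suppose that $\mcm$ is Platonic.

{\rm(i)} $\mcm$ is of finite type. For an admissible pair, $O(\nu,Y)=H(Y\cap\mu^{-1}(\nu))$ is one orbit. This gives a bijection from the $W$-classes of admissible pairs onto $H\backslash\mcm$.

{\rm(ii)} Let $x\in O(\nu,Y)$. The eigenvalues of $\ad\nu$ are integers. The group $\widetilde\Gamma$ acts on $\fg$ by automorphisms preserving the eigenspaces $\fg(s)$ of $\ad\nu$, in such a way that
$$\fh_x\cong\bigoplus_{s\ge0}(\fg(s)\otimes S^s)^{\widetilde\Gamma}\quad\mbox{and}\quad N_x\cong\bigoplus_{s\ge2}(\fg(-s)\otimes S^{s-2})^{\widetilde\Gamma}.$$

{\rm(iii)} $\Phi_{\nu,Y,y}$ is a polynomial. For an admissible pair $(\nu',Y')$ and any $T$-fixed point $y$ of $Y'$, we have
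$$O(\nu',Y')\subset\overline{O(\nu,Y)}\Longleftrightarrow\Phi_{\nu,Y,y}(\nu')\ne0.$$
\end{theorem}

Next we give the duality. Let $\phi_t$ be the downward gradient flow of $f=(\mu,\mu)$, for the homogeneous K\"ahler metric whose moment map is $\mu$.

\begin{theorem}\label{th2}
Suppose that $\mcm$ is Platonic. Then $f$ is a Morse--Bott function. The critical points in an orbit $O$ form one $K$-orbit $C_O$, and $O$ is the stable manifold of $C_O$. The unstable manifolds $O^\vee$ of the $C_O$ are transversal to all the orbits, and
$$O'\subset\overline O\Longleftrightarrow O\cap O'^\vee\ne\emptyset\Longleftrightarrow O^\vee\subset\overline{O'^\vee}.$$
\end{theorem}

For a symmetric subgroup acting on $G/P$, the $O^\vee$ are the orbits of the associated real form \cite{MUV}. In that case Theorem \ref{th2} is the Matsuki duality.

For an orbit $O$ and an $H$-equivariant $\bq$-local system $\mcl$ on $O$, let $\IC(O,\mcl)$ be the intersection complex. We normalize it so that its restriction to $O$ is $\mcl$, in degree $0$ and of weight $0$. Our main results are the following two theorems.

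\begin{theorem}\label{th3}
Suppose that $\mcm$ is Platonic, or that it is Euclidean and of finite type. Then $\mch^j_x\IC(O,\mcl)$ is pure of weight $j$ for all $O$, $\mcl$, $x$ and $j$.
\end{theorem}

\begin{theorem}\label{th4}
Suppose that $\mcm$ is Platonic and that the characters of all the groups $H_x/H_x^0$ are real. Then $\mch^j_x\IC(O,\bq)$ vanishes for odd $j$ and is of type $(j/2,j/2)$ for even $j$. The assumption on the characters holds when $d=1$ and $G={\rm PGL}_n$, ${\rm Sp}_{2n}$ or ${\rm SO}_n$.
\end{theorem}

As in \cite{M4}, we denote a variety of isotropic flags in $\bc^{2n}$ by the sequence of jumps of the dimensions.

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{th3} holds for every multiple flag variety of finite type of ${\rm GL}_n(\bc)$ and of ${\rm Sp}_{2n}(\bc)$. It also holds for those of ${\rm O}_{2n}(\bc)$, with the possible exception of the triples $((n),(\beta),{\bf c})$ where $4\le\beta\le n-2$ and ${\bf c}$ is
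$$(\gamma,1,1)\ \ (2\le\gamma\le n-3),\quad(n-3,1,1,1),\quad(1,1,1,n-3)\quad\mbox{or}\quad(1,1,1,1).$$
\end{corollary}

\begin{remark}
(i) We do not solve the Problem for every $\mcm$ of finite type. Purity is not proved here for the triples excepted above, nor for several triples of ${\rm SO}_{2n+1}$ and of exceptional groups. We work only over $\bc$.

(ii) In the Euclidean case the isotropy subgroup need not contract a slice. The triples of isotropic planes in $\bc^5$ are of type $(3,3,3)$, and they have an orbit with $H_x^0={\rm Sp}_2$ and $N_x=\bc^2$ (cf.\ \cite{M2}). Our contraction comes instead from the scalar multiplication in a graded Lie algebra.

(iii) The passage from flags to equivariant bundles on a ramified covering goes back to Seshadri (see \cite{BS}). The Platonic and Euclidean types correspond to the domestic and tubular curves of Geigle and Lenzing \cite{GL}. Proposition \ref{slope} is an equivariant form of the canonical reduction of Grothendieck and Atiyah--Bott \cite{AB}; compare \cite{MT} for two marked points. Testing closure relations by an equivariant class is an idea of Feh\'er and Patakfalvi \cite{FP}. Deducing odd vanishing from purity and the Tate property is standard \cite{Vi}.
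\end{remark}

Section 2 collects the facts on moment maps and weights that we use. In Section 3, we attach to each point of $\mcm$ a bundle of Lie algebras on a curve of genus $0$ or $1$. Theorems \ref{th1} and \ref{th2} are proved in Section 4, Theorem \ref{th3} in Section 5, Theorem \ref{th4} in Section 6 and Corollary \ref{cor} in Section 7. Section 8 contains an auxiliary result on Borel subgroups, which is needed only for the corollary.

\section{Preliminaries}

\subsection{The Kirwan--Ness stratification}

Call $\eta\in\fh$ {\it rational} if $\ad\eta$ is diagonalizable on $\fg$ with rational eigenvalues. A positive multiple of $\eta$ then generates a one-parameter subgroup, which we denote by $t^\eta$. We write $V(s)$ for the $s$-eigenspace of $\eta$ in a module $V$, and $V(\ge s)$, $V(<s)$ for the corresponding sums. Let $Q_\eta\subset H$ be the parabolic subgroup with Lie algebra $\fh(\ge0)$.

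A point $x=(g_iP_i)$ defines decreasing filtrations $F_i$ of $\fg$. Here $F_i^j$ is the sum of the eigenspaces of $\ad(\Ad(g_i)\lambda_i)$ with eigenvalues $\ge j$. Suppose that $\mcm$ is Platonic and put
\begin{equation}\label{weight}
w(x,\eta)=\sum_i\frac{|\Gamma|}{m_i}\sum_{a,j}aj\dim\gr^a_\eta\gr^j_{F_i}\fg,
\end{equation}
where $\gr_\eta$ refers to the filtration $\fg(\ge a)$. For $\eta\in\sqrt{-1}\,\fk$ this number equals $(\mu(\lim_{t\to0}t^\eta x),\eta)$. So it is the Hilbert--Mumford weight for the rational ample linearization with moment map $\mu$.

We call $\nu$ {\it optimal} for $x$ if it maximizes $2w(x,\eta)-(\eta,\eta)$ among the rational $\eta$. Let $S_\nu$ be the set of points for which a conjugate of $\nu$ is optimal. Let $Z_\nu$ be the set of points of $\mcm^\nu$ for which $\nu$ is optimal, and $Z_\nu^+$ its attracting set for $t\to0$.

\begin{proposition}[Kempf \cite{Ke}, Kirwan \cite{Ki}, Ness \cite{N}]\label{KN}
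{\rm(i)} The nonempty $S_\nu$, with $\nu$ taken up to conjugacy, form a finite partition of $\mcm$ into smooth locally closed subvarieties. The set $Z_\nu$ is open in $\mcm^\nu$, and $H\times_{Q_\nu}Z^+_\nu\to S_\nu$ is an isomorphism.

{\rm(ii)} A point $c$ is critical for $f$ if and only if it is fixed by $\mu(c)$. In this case $\mu(c)$ is optimal for $c$. The critical points in an $H$-orbit form at most one $K$-orbit.

{\rm(iii)} The flow $\phi_t$ preserves the $H$-orbits. For $x\in S_\nu$, the limit points of $\phi_t(x)$ as $t\to\infty$ lie in $S_\nu$.
\end{proposition}

\subsection{Weights}

We use mixed Hodge modules \cite{Sa}. A {\it pure complex} will mean a pure complex of weight $0$. For such a complex $\mcf$, the weights of $\mch^j_x\mcf$ are $\le j$. We say that $\mcf$ is {\it pure at $x$} if they are equal to $j$ for all $j$. By a {\it cone} we mean a vector space with a linear $\bc^\times$-action whose weights are all positive or all negative.

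\begin{lemma}[cf.\ \cite{KL}]\label{contract}
Let $V$ be a cone and $\mcf$ a pure complex on $Z\times V$ whose cohomology sheaves are locally constant on the $\bc^\times$-orbits. Then $\mcf|_{Z\times\{0\}}$ is a pure complex.
\end{lemma}

\begin{proof}
This restriction is isomorphic to the direct image of $\mcf$ on $Z$. The restriction has weights $\le0$ and the direct image has weights $\ge0$.
\end{proof}

Let a connected group $L$ act on a smooth variety $Y$ with finitely many orbits. We call $y\in Y$ {\it conical} if there exist
\begin{itemize}
\item a cone $V$, partitioned into finitely many smooth $\bc^\times$-stable pieces, and
\item smooth morphisms $Y\leftarrow Y'\to V$ and a point $y'\in Y'$ over $y$ and $0$,
\end{itemize}
such that the inverse images of the orbits and the inverse images of the pieces have the same connected components.

\begin{lemma}\label{conical}
An $L$-equivariant pure complex on $Y$ is pure at every conical point.
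\end{lemma}

\begin{proof}
The complex is a sum of shifted intersection complexes of polarizable variations of Hodge structure on orbits. By equivariance these variations have finite monodromy, so they become constant on finite coverings. Hence it suffices to treat $\IC(O,\mcl)$ for a $\bq$-local system $\mcl$ with finite monodromy.

Near $y'$, the map $Y'\to V$ is analytically a projection $D'\times D\to D$ of balls. For each piece $Z$, the inclusion $Z\cap D\to Z$ is a homotopy equivalence. So near $y'$ the inverse image of $\IC(O,\mcl)$ is isomorphic to the inverse image of a sum of complexes $\IC(Z,\mcl')$, where each $\mcl'$ has finite monodromy. The mixed Hodge structure on a stalk depends only on the analytic germ. Now apply Lemma \ref{contract}.
\end{proof}

\section{Bundles of Lie algebras}

In this section $\mcm$ is Platonic or Euclidean.

\subsection{Construction of $\mca_x$}

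Consider the covering $\bP^1_w\to\bP^1_z$ given by $z=w^d$. Put $w_1=0$ and $w_2=\infty$, and take $w_3,\ldots,w_k\in\bc^\times$ so that the points $z_i=w_i^d$ are distinct. Give $\bP^1_z$ the orbifold structure of order $m_i$ at $z_i$. Then $\bP^1_w$, with order $e_i$ at the points over $z_i$, is an orbifold covering of it. The universal covering is $\bP^1$ in the Platonic case and $\bc$ in the Euclidean case. In the latter case we divide it by a sufficiently small invariant lattice. We obtain a Galois covering
$$C\stackrel{\pi}{\longrightarrow}\bP^1_w\longrightarrow\bP^1_z$$
with a finite group $\Gamma$, where $C$ has genus $g=0$ or $g=1$, respectively. There are $|\Gamma|/m_i$ points of $C$ over $z_i$, and $\pi$ has ramification index $e_i$ at each of them. Let a fixed generator of ${\rm Gal}(\bP^1_w/\bP^1_z)$ act on $\fg$ by $\theta$. Then $\Gamma$ acts on $\fg\otimes\bc(C)$.

For $x\in\mcm$ we define a $\Gamma$-stable subsheaf $\mca=\mca_x$ of $\fg\otimes\bc(C)$. Away from the $z_i$ it is $\fg\otimes\mco_C$. At a point $c$ over $w_i$, with local parameter $t$, its stalk is
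$$\mca_c=\sum_jF_i^j\otimes t^{-j}\mco_c=t^{-\ad\lambda}(\fg\otimes\mco_c),\qquad\lambda=\Ad(g_i)\lambda_i.$$
The other stalks are determined by the action of $\Gamma$. This is consistent because $F_1$ and $F_2$ are $\theta$-stable. The second expression shows that $\mca$ is a bundle of Lie algebras with fibres isomorphic to $\fg$.

\begin{lemma}\label{coh}
There is an $H_x$-equivariant exact sequence
$$0\to H^0(C,\mca_x)^\Gamma\to\fh\to T_x\mcm\to H^1(C,\mca_x)^\Gamma\to0$$
whose middle map is the infinitesimal action.
\end{lemma}

\begin{proof}
Let $\mca'$ be the sheaf of ${\rm Gal}(C/\bP^1_w)$-invariants in $\pi_*\mca$. Every eigenvalue $j$ of $\ad\lambda_i$ satisfies $|j|<e_i$. So a rational function of $w$ lies in $t^{-j}\mco_c$ if and only if it is regular at $w_i$ (when $j\ge0$) or vanishes at $w_i$ (when $j<0$). Thus $\mca'$ is the kernel of the map from $\fg\otimes\mco_{\bP^1}$ onto the skyscraper sheaf with fibres $\fg/F_i^0$ at the $w_i$ and their translates at the conjugate points. Take the long exact sequence, in which $H^1(\bP^1,\mco)=0$, and then the invariants of ${\rm Gal}(\bP^1_w/\bP^1_z)$. The invariants of the skyscraper sheaf are
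$$(\fg/F_1^0)^\theta\oplus(\fg/F_2^0)^\theta\oplus\bigoplus_{i\ge3}\fg/F_i^0=T_x\mcm.\qedhere$$
\end{proof}

\subsection{Slope elements}

\begin{proposition}\label{slope}
For every $x\in\mcm$ there exists a rational $\nu\in\fh_x$ such that each eigenbundle $\mca_x(s)$ of $\ad\nu$ is semistable of slope $s$. For this $\nu$ we have $N_x(s)=0$ for all $s>2g-2$.
\end{proposition}

\begin{proof}
Let $\mca^{\ge s}$ be the Harder--Narasimhan filtration of the vector bundle $\mca$. It is $\Gamma$-stable. A tensor product of semistable bundles is semistable, so $[\mca^{\ge s},\mca^{\ge s'}]\subset\mca^{\ge s+s'}$. The Killing form identifies $\mca$ with its dual, so $(\mca^{\ge s})^\perp=\mca^{>-s}$. Hence it induces a perfect pairing between $\gr^s\mca$ and $\gr^{-s}\mca$. This pairing is the Killing form of $\gr\mca$, and therefore the fibres of $\gr\mca$ are semisimple. So the derivation which acts by $s$ on $\gr^s\mca$ equals $\ad\overline\nu$ for a unique $\overline\nu\in H^0(\gr^0\mca)$. By uniqueness $\overline\nu$ is $\Gamma$-invariant.

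Since $g\le1$, we have $H^1(\mca^{>0})=0$. Lifting $\overline\nu$ and averaging over $\Gamma$, we get $\nu\in H^0(\mca^{\ge0})^\Gamma$. By Lemma \ref{coh}, $\nu$ is a constant section and lies in $\fh_x$. The operator $\ad\nu$ preserves the filtration and acts on the graded pieces by the distinct scalars $s$. Hence it is diagonalizable and $\mca(s)\cong\gr^s\mca$.

By Lemma \ref{coh} again, $N_x(s)=H^1(\mca(s))^\Gamma$. This vanishes for $s>2g-2$ by Serre duality.
\end{proof}

We call such a $\nu$ a {\it slope element} of $x$.

\begin{corollary}\label{slice}
Let $\nu$ be a slope element of $x$. There exist an open neighbourhood $\Sigma_0$ of $0$ in $N_x(0)$ and a $t^\nu$-equivariant embedding
$$\Sigma=\Sigma_0\times N_x(<0)\hookrightarrow\mcm,\qquad0\mapsto x,$$
such that $H\times\Sigma\to\mcm$ is smooth. In the Platonic case $\Sigma_0$ is a point.
\end{corollary}

\begin{proof}
A suitable big cell around $x$ is $t^\nu$-equivariantly isomorphic to $T_x\mcm$. Take in it a stable linear complement to $\fh x$, and identify this complement with $N_x=N_x(0)\oplus N_x(<0)$. The set of its points where it is transversal to the orbit is open, $t^\nu$-stable and contains $0$. So this set contains some $\Sigma_0\times N_x(<0)$.
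\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

In this section $\mcm$ is Platonic.

\begin{lemma}\label{optimal}
A slope element $\nu$ of $x$ is optimal for $x$.
\end{lemma}

\begin{proof}
A $\theta$-stable subspace $V$ of $\fg$ defines the subbundle $\mathcal V=\mca\cap(V\otimes\bc(C))$ of $\mca$, and
$$\deg\mathcal V=\sum_i\frac{|\Gamma|}{m_i}\sum_jj\dim\gr^j_{F_i}V.$$
So a rational $\eta$ defines a filtration of $\mca$, and (\ref{weight}) becomes $w(x,\eta)=\sum_aa\deg\gr^a_\eta\mca$. In particular $w(x,\nu)=(\nu,\nu)$.

Since the $\mca(s)$ are semistable, every subbundle satisfies $\deg\mathcal V\le\sum_ss\rk\gr^s_\nu\mathcal V$, with equality for $\mathcal V=\mca$. Summation by parts gives
$$2w(x,\eta)\le\sum_{a,s}2as\dim\gr^a_\eta\gr^s_\nu\fg\le(\eta,\eta)+(\nu,\nu).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

(i) Let $x$ be any point and $\nu$ a slope element of $x$. Then $x\in Z_\nu$ by Lemma \ref{optimal}. Proposition \ref{KN} (i) gives
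\begin{equation}\label{tangent}
T_xS_\nu=\fh x+T_x\mcm(\ge0).
\end{equation}
The right side equals $\fh x$ by Proposition \ref{slope}. So every orbit is open in its stratum. It follows that the orbits are exactly the connected components of the strata, and their number is finite.

By Proposition \ref{KN} (i), the components of $S_\nu$ correspond to the components $Y$ of $\mcm^\nu$ which meet $Z_\nu$. We may take $\nu\in\mathfrak t\cap\sqrt{-1}\,\fk$, and then $\nu$ is unique up to $W$. If $\nu\in\mu(Y)$, then $Y\cap\mu^{-1}(\nu)\subset Z_\nu$ by Proposition \ref{KN} (ii). Conversely, by Proposition \ref{KN} (iii) each component of $S_\nu$ contains a critical point $c$. Moving $c$ by $K$, we may assume $\mu(c)=\nu$, and then $c$ lies in the corresponding $Y$. This proves (i).

(ii) Replacing $x$ by a point of its orbit, we may assume that $\nu$ is a slope element of $x$. Since $C=\bP^1$, the slopes $s$ are integers and $\mca(s)=V_s\otimes\mco(s)$ with $V_s={\rm Hom}(\mco(s),\mca(s))$. The sum of the $V_s$ is a graded Lie algebra on which $\widetilde\Gamma$ acts. Evaluation at an unmarked point identifies it with $\bigoplus_s\fg(s)$. We have $H^0(\mco(s))=S^s$ and $H^1(\mco(-s))\cong S^{s-2}$. So the assertion follows from Lemma \ref{coh}.

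(iii) Put $O=O(\nu,Y)$. By (i) and Proposition \ref{KN} (i), the proper map
\begin{equation}\label{collapse}
H\times_{Q_\nu}\overline{Y^+}\to\overline O
\end{equation}
is birational. Its source is a subvariety of $H/Q_\nu\times\mcm$ with fibre $w\overline{Y^+}$ over $wQ_\nu$. The localization formula on $H/Q_\nu$ gives $\Phi_{\nu,Y,y}=[\overline O]_y$.

Now restrict the equivariance to the subgroup $t^{\nu'}$. It fixes the connected variety $Y'$ pointwise. So we may replace $y$ by a point $x'\in Y'\cap O(\nu',Y')$ with slope element $\nu'$. The slice $\Sigma$ at $x'$ is a cone transversal to all the orbits, and the class of $\overline O$ restricts to the class of $\overline O\cap\Sigma$. If $x'\notin\overline O$, this subvariety is empty. Otherwise its class is the product of the weights of $\Sigma$ and of its equivariant multiplicity. The latter is the leading coefficient of its Hilbert series, so it is not zero. \hfill$\square$

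\subsection{Proof of Theorem \ref{th2}}

By the proof above and Proposition \ref{KN}, the critical points in $O$ form one $K$-orbit $C_O$, and $O$ is the set of points which flow to $C_O$.

Let $c\in C_O$ and $\nu=\mu(c)$, and write $E=T_c\mcm$. The Hessian of $f$ at $c$ is
$$2|d\mu(v)|^2+2\,{\rm Hess}(\mu,\nu)(v).$$
The second term is diagonal with respect to $E=\bigoplus_sE(s)$ and has the sign of $s$ on $E(s)$. Formula (\ref{tangent}) holds at $c$, so $E(\ge0)\subset\fh c$. Since $d\mu$ vanishes on $(\fh c)^\perp$, the spaces $\fh c$ and $(\fh c)^\perp$ are orthogonal for the Hessian, and it is negative definite on $(\fh c)^\perp$.

We have $\fh c=\fk c+E(\ge0)$, and $\fk c$ lies in the kernel of the Hessian. On $E(\ge0)$ the Hessian is positive semidefinite with null space $E(0)\cap\ker d\mu$. Let $\fk_\nu$ be the centralizer of $\nu$ in $\fk$. Then $E(0)=\fk_\nu c+\sqrt{-1}\,\fk_\nu c$. The map $d\mu$ vanishes on the first summand and is injective on the second. Hence the kernel of the Hessian is $\fk c$, and $f$ is a Morse--Bott function.

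This also shows $T_cO^\vee=\fk c\oplus(\fh c)^\perp$. So $O^\vee$ is transversal to the orbits near $C_O$, and $HO^\vee$ is a neighbourhood of $O$. Since the flow preserves the orbits, $O^\vee$ is transversal to them everywhere.

If $O'\subset\overline O$, then $O$ meets $HO'^\vee$ and hence it meets $O'^\vee$. Conversely, the backward limit of a point of $O\cap O'^\vee$ lies in $O'\cap\overline O$. This is the first equivalence.

The group $K$ is transitive on $C_{O'}$ and preserves $O$. So the unstable manifold of each single point of $C_{O'}$ is transversal to $O$. The index decreases strictly along the flow lines, since it is the real codimension of the orbit. Under these conditions, $\overline{O'^\vee}$ consists exactly of the points reached from $C_{O'}$ by broken flow lines \cite[Section 3]{AuB}. By $K$-equivariance and the first equivalence, this set is the union of the $O^\vee$ with $O'\subset\overline O$. \hfill$\square$

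\section{Proof of Theorem \ref{th3}}

We prove that every $H$-equivariant pure complex $\mcf$ on $\mcm$ is pure at every point $x$.

\subsection{Reduction to slope $0$}

Let $\nu$ be a slope element of $x$. Let $L$ be its centralizer in $H$ and $Y$ the component of $\mcm^\nu$ containing $x$. Take $\Sigma$ as in Corollary \ref{slice}. Since $H\times\Sigma\to\mcm$ is smooth, $\mcf|_\Sigma$ is a pure complex. By Lemma \ref{contract}, so is $\mcf|_{\Sigma_0}$. This finishes the Platonic case.

From now on suppose that $g=1$ and that $\mcm$ is of finite type. For an $H$-orbit $O$, the variety $O\cap Y$ is smooth with tangent spaces $\fl y$. So $L$ has finitely many orbits on $Y$. The map $L\times\Sigma_0\to Y$ is smooth, and hence the restriction of $\mcf$ to the open subset $L\Sigma_0$ of $Y$ is a pure complex. By Lemma \ref{conical}, it remains to prove:

\begin{proposition}\label{euclid}
The point $x$ is conical for the action of $L$ on $Y$.
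\end{proposition}

\subsection{Degeneration of the bundle}

Write $\fg(0)=\mathfrak c\oplus\mathfrak m$, where $\mathfrak c$ is the centre and $\mathfrak m$ is semisimple. For $y\in Y$ we have $\mca_y(0)=(\mathfrak c\otimes\mco_C)\oplus\mcb_y$, where $\mcb_y$ has fibres isomorphic to $\mathfrak m$. The bundle $\mcb_x$ is semistable of degree $0$.

Let $\mathfrak M$ be the stack of $\Gamma$-equivariant bundles of Lie algebras on $C$ with fibre $\mathfrak m$, that is, of ${\rm Aut}(\mathfrak m)$-torsors on $[C/\Gamma]$. It is a smooth algebraic stack with affine diagonal. At a point $\mcb$, the tangent space is $H^1(\mcb)^\Gamma$ and the automorphism group has Lie algebra $H^0(\mcb)^\Gamma$.

Consider $\psi:Y\to\mathfrak M$, $y\mapsto\mcb_y$. Moving the $i$-th flag by $1+\varepsilon\xi$ moves the stalks over $w_i$ by $1+\varepsilon\ad\xi$. Also $H^1(\mathfrak c\otimes\mco_C)^\Gamma=0$, because $H^1(\bP^1_w,\mco)=0$. So $d\psi$ is, up to sign, the weight $0$ part of the connecting map in Lemma \ref{coh}. It is surjective with kernel $\fl y$. Therefore $\psi$ is smooth, and the $L$-orbits are the connected components of the inverse images of the points of $\mathfrak M$.

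Let $\omega$ be the character of $\Gamma$ on the line $H^0(\Omega^1_C)$ and $\Gamma_0$ its kernel. For a semistable $\mcb\in\mathfrak M$ put $\fz(\mcb)=H^0(\mcb)^{\Gamma_0}$. This Lie algebra is graded by the eigenspaces $\fz_j$ on which the cyclic group $\Gamma/\Gamma_0$ acts by $\omega^j$.

\begin{lemma}\label{degen}
The closure of the point $\mcb_x$ contains a semistable $\mcb$ such that the Killing form of $\mcb$ is nondegenerate on $\fz(\mcb)$.
\end{lemma}

\begin{proof}
Semistable bundles of degree $0$ form an abelian category, in which morphisms have constant rank. So $\fz(\mcb)$ embeds into a fibre. Its image is an algebraic subalgebra, since $\fz(\mcb)$ is the Lie algebra of the group of $\Gamma_0$-equivariant automorphisms. Hence the radical of the Killing form on $\fz(\mcb)$ consists of nilpotent elements.

Choose a semistable $\mcb$ in the closure of $\mcb_x$ with $\dim\fz(\mcb)$ maximal. Suppose that the radical is not zero, and take an eigenvector $e$ of $\Gamma/\Gamma_0$ in it. The Jacobson--Morozov filtration of $\ad e$ is built from the kernels and images of its powers. So it is a $\Gamma$-stable filtration by subbundles, with semistable quotients of degree $0$. On each fibre it is the filtration given by an $\mathfrak{sl}_2$-triple. Thus $\mcb'=\gr\mcb$ is a semistable point of $\mathfrak M$. It lies in the closure of $\mcb$ by the Rees construction.

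In $\mcb'$, the image of $e$ and the grading element extend uniquely to an $\mathfrak{sl}_2$-triple $(e,h,e')$, and so $e'\in\fz(\mcb')$. We have $\gr\fz(\mcb)\subset\fz(\mcb')$. But $e'\notin\gr\fz(\mcb)$, because $(e,e')\ne0$ while $e$ is orthogonal to $\fz(\mcb)$. This contradicts the maximality.
\end{proof}

\subsection{Proof of Proposition \ref{euclid}}

Take $\mcb$ as in Lemma \ref{degen}. Then $\fz=\fz(\mcb)$ is the Lie algebra of a reductive group. The automorphism group $R$ of $\mcb$ in $\mathfrak M$ is reductive with Lie algebra $\fz_0$. Serre duality and the Killing form give an isomorphism of $R$-modules
$$H^1(\mcb)^\Gamma\cong(\fz\otimes H^0(\Omega^1_C)^*)^\Gamma\cong\fz_1.$$

We apply the slice theorem of Alper, Hall and Rydh \cite[Theorem 1.1]{AHR} at this point with reductive stabilizer. It gives a smooth affine $R$-variety $X$ with a fixed point $o$, and an \'etale morphism $[X/R]\to\mathfrak M$ which sends $o$ to $\mcb$ and is an isomorphism on the stabilizers there. After shrinking $X$, Luna's lemma gives an \'etale $R$-map $X\to\fz_1$ sending $o$ to $0$.

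Since $\mcb$ lies in the closure of $\mcb_x$, there is a point $o'\in X$ over $\mcb_x$ with $o\in\overline{Ro'}$. Its image $e$ in $\fz_1$ is nilpotent. The scheme $Y\times_{\mathfrak M}X$ is smooth over $Y$ and over $\fz_1$, and it has a point over $x$ and $e$. In it, the inverse images of the $L$-orbits and those of the $R^0$-orbits have the same connected components. In particular, some neighbourhood of $e$ meets only finitely many $R^0$-orbits.

Take an $\mathfrak{sl}_2$-triple $(e,h,e')$ with $h\in\fz_0$ and $e'\in\fz_{-1}$ \cite{V}. (Put $h=e'=0$ if $e=0$.) Consider
$$V=e+(\fz_1\cap\ker\ad e'),\qquad t\cdot v=t^2\Ad(t^{-h})v.$$
This is a cone with origin $e$, and $R^0\times V\to\fz_1$ is smooth. The action of $\bc^\times$ permutes the $R^0$-orbits. For $v\in V$, the points $t\cdot v$ with small $t$ lie in finitely many orbits. Since $\bc^\times$ is connected, it preserves $R^0v$. So the orbits cut $V$ into finitely many smooth $\bc^\times$-stable pieces. The scheme
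$$Y'=(Y\times_{\mathfrak M}X)\times_{\fz_1}(R^0\times V)$$
now shows that $x$ is conical. \hfill$\square$

\section{Proof of Theorem \ref{th4}}

Let $O=O(\nu,Y)$ and let $B\subset Q_\nu$ be a Borel subgroup of $H$ containing $T$. There is a Borel subgroup $\mathbf B$ of $\prod G_i$ which contains $B$ and stabilizes $\overline{Y^+}$. Let $Z\to\overline{Y^+}$ be a Bott--Samelson resolution with respect to $\mathbf B$, and consider
$$\rho:\widetilde\mcm=H\times_BZ\to\mcm.$$
Its image is $\overline O$ by (\ref{collapse}). So $\IC(O,\bq)$ is a direct summand of the pure complex $\rho_*\bq$. Put $F_x=\rho^{-1}(x)$. By Section 5, $H^j(F_x)$ is pure of weight $j$. Hence it suffices to show that $H^{a,b}(F_x)=0$ for $a\ne b$. We compute the Hodge--Deligne polynomial $E(u,v)$ of $\widetilde\mcm\times_\mcm\widetilde\mcm$ in two ways.

(A) Project to $H/B\times H/B$. Over the orbit of $(B,wB)$ we have a Zariski locally trivial fibration with fibre $Z\times_\mcm wZ$. The map $Z\to\mcm$ is trivial over each $\mathbf B$-orbit, and its fibres are paved by affine spaces. The intersection of a $\mathbf B$-orbit with a $w\mathbf Bw^{-1}$-orbit is a disjoint union of products of affine spaces and tori \cite{Cu}. Therefore $E$ is a polynomial in $uv$.

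(B) Project to $\mcm$. Put $A=H_x/H_x^0$. The part over the orbit $Hx$ contributes the polynomial of the virtual Hodge structure
\begin{equation}\label{square}
\bigl(H^*_c(H/H_x^0)\otimes H^*(F_x)\otimes H^*(F_x)\bigr)^A.
\end{equation}
The first factor is of Tate type. Its part of highest weight is a line in even degree, on which $A$ acts trivially.

Let $\ell$ be the maximum of $a-b$ over all $x,a,b$ with $H^{a,b}(F_x)\ne0$. Consider in (\ref{square}) the terms $u^iv^j$ with $i-j=2\ell$. They come only from products of two spaces $H^{a,b}(F_x)$ with $a-b=\ell$. Suppose that $F_x$ has such a nonzero space, and take the one with $a$ maximal. Then the term of highest degree has coefficient
$$\dim\bigl(H^{a,b}(F_x)\otimes H^{a,b}(F_x)\bigr)^A.$$
This is positive because every representation of $A$ is self-dual. Polynomials with positive leading coefficients cannot cancel in the sum over the orbits. So $E$ has a term with $i-j=2\ell$, and (A) gives $\ell=0$. By Hodge symmetry, the first assertion follows.

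Finally let $d=1$. In ${\rm PGL}_n$, an isotropy subgroup is the image of the unit group of an associative algebra, so it is connected. In ${\rm Sp}_{2n}$ or ${\rm O}_n$, it is the group $\{a\mid a^*a=1\}$ in the algebra of endomorphisms preserving the members of the flags and their orthogonal spaces. Its reductive quotient is a product of general linear, symplectic and orthogonal groups. So its component group is an elementary abelian $2$-group, and the same holds in ${\rm SO}_n$. \hfill$\square$

\section{Proof of Corollary \ref{cor}}

We may pass to the connected components of the group and of $\mcm$. A central torus does not affect the intersection complexes. By the classifications in \cite{MWZ1,MWZ2,M4}, it suffices to consider three factors. (The group ${\rm SO}_4$ is treated as a product of two groups of type $A_1$.) If a triple remains of finite type when $P_3$ is replaced by a Borel subgroup, then purity follows from Proposition \ref{borel} by a smooth pullback. We call such a triple spherical.

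For ${\rm GL}_n$ and ${\rm Sp}_{2n}$, we can take for $m_i$ the number of steps of the $i$-th flag, completed in the symplectic case by the orthogonal spaces. In the lists of \cite{MWZ1,MWZ2}, every triple which is not spherical has $(m_1,m_2,m_3)=(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

For ${\rm O}_{2n}$ we use Theorem 1.7 of \cite{M4}. Its cases (I) and (II) are spherical \cite{St}. In its case (III), the triple is $((n),(\beta),{\bf c})$ with $4\le\beta\le n-2$. The first two parabolic subgroups have heights $1$ and $2$. For the third one we have:
$$\begin{array}{l|c|c}
{\bf c}&\mbox{height}&\mbox{type}\\ \hline
\mbox{one or two jumps}&\le4&(2,3,5)\\
(1,\gamma,n-\gamma-1),\ (\gamma,n-\gamma-1,1)&\le4&(2,3,5)\\
(\gamma,1,n-\gamma-1),\ (1,1,\gamma),\ (1,\gamma,1)&\le5&(2,3,6)\\
(1,1,n-3,1),\ (1,n-3,1,1)&5&(2,3,6)
\end{array}$$
Theorem \ref{th3} applies to all of these. The other ${\bf c}$ in case (III) are those excepted in the statement. \hfill$\square$

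\section{Appendix}

The following auxiliary statement is proved with the $\bP^1$-fibrations used in \cite{LV,MS}. We include a proof in the form that we need.

\begin{proposition}\label{borel}
Suppose that $d=1$ and that $\mcm=\mcm'\times G/B$ is of finite type, where $B$ is a Borel subgroup. Then every equivariant pure complex $\mcf$ on $\mcm$ is pure at every point $x$.
\end{proposition}

\begin{proof}
We use descending induction on $\dim Gx$, for all $\mcf$ at once. For a simple root $\alpha$, let $\ell_\alpha\cong\bP^1$ be the fibre through $x$ of $\pi_\alpha:\mcm\to\mcm'\times G/P_\alpha$.

(A) Suppose that $\ell_\alpha\cap Gx$ is finite for some $\alpha$. Then an orbit $O$ of larger dimension meets $\ell_\alpha$ in a dense open subset $\ell^0$. The group $H^j(\ell_\alpha,\mcf)$ is a stalk of $\pi_\alpha^*\pi_{\alpha*}\mcf$ at a point of $O$. So it is pure of weight $j$ by induction. Also by induction, $\mch^j\mcf|_{\ell^0}$ is pure of weight $j$, and it has finite monodromy. Hence $H_c^{j+1}(\ell^0,\mcf)$ has weights $\ge j$. The exact sequence
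$$H^j(\ell_\alpha,\mcf)\to\bigoplus_{y\in\ell_\alpha\setminus\ell^0}\mch^j_y\mcf\to H^{j+1}_c(\ell^0,\mcf)$$
shows that $\mch^j_x\mcf$ has weights $\ge j$.

(B) Otherwise $\overline{Gx}$ is a union of fibres of every $\pi_\alpha$. So we may assume that $x=(y,B)$ with $By$ open in $Gy$. Regard $\mcf$ as a $B$-equivariant complex on the smooth spherical variety $\mcm'$. By the local structure theorem \cite[Section 15]{T}, $By$ has a $B$-stable neighbourhood $P_u\times Z$. Here $P=LP_u$ is a parabolic subgroup containing $B$, and $Z$ is a smooth affine spherical $L$-variety with closed orbit $Z\cap By$. By Luna's slice theorem, $Z$ is a homogeneous vector bundle over this orbit. The scalar multiplication commutes with $B$, so it preserves each of the finitely many $B$-orbits. Thus $y$ is conical, and Lemma \ref{conical} applies.
\end{proof}

\end{document}
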